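\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Isometry}{\mathbf{Isometry}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\CPTP}{\mathbf{CPTP}}
\newcommand{\Hyp}{\mathbf{Hyp}}
\newcommand{\vN}{\mathbf{vN}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dn}[1]{\lVert #1\rVert_\diamond}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\inl}{\mathrm{inl}}
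\newcommand{\inr}{\mathrm{inr}}
\newcommand{\Coc}{\mathrm{Coc}}
\newcommand{\hF}{\widehat F}
\newcommand{\hG}{\widehat G}

\begin{document}

\title{Hyperfinite quantum theory as a rigid completion of finite pure quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive infinite-dimensional quantum theory from finite-dimensional pure quantum theory by a universal construction on monoidal categories with metrics.

First, we prove that completing the finite-dimensional isometries with hiding and directed colimits gives exactly the hyperfinite von Neumann algebras, with all normal channels, the spatial tensor product and the Bures distance. Continuous classical data and the hyperfinite factors of types II and III are thus forced, and no non-hyperfinite algebra appears.

Second, we prove that this completion is rigid. A model of the isometries extends to it as soon as one qubit rotation is continuous in its angle, which is automatic when the operations on a qubit form a separable space. The extension is either trivial or a uniform embedding. In particular, every nonzero separable pseudometric on finite-dimensional channels that respects composition and tensor products is uniformly equivalent to the diamond norm, with bounds independent of dimension.
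\end{abstract}

\section{Introduction}

A laboratory handles finitely many qubits at a time. Yet quantum theory also describes fields, heat baths and real-valued measurements, and for these it postulates von Neumann algebras, normal maps and a particular tensor product. In this paper we show that these postulates follow from the finite pure theory, once we allow hiding and passage to a limit.

Our starting point is the theorem of Huot and Staton~\cite{HS19} that finite-dimensional channels, with their topology, are a completion of the isometries. They ask whether some metric on channels is canonical too, and they leave infinite dimensions aside. It turns out that the two matters are best settled together:
\begin{itemize}
\item Compatibility with composition and tensor products forces the uniform structure on finite-dimensional channels, provided the metric is separable (Thm.~\ref{thm:metrics});
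\item The von Neumann algebras generated by matrix algebras under directed colimits are exactly the hyperfinite ones (Thm.~\ref{thm:presentation});
\item Hyperfinite quantum theory is the completion of the finite-dimensional isometries with hiding and directed colimits, and it embeds in every nontrivial continuous model. This is our main result (Thm.~\ref{thm:main});
\item The completion accounts for classical control (Thm.~\ref{thm:classical}), and it can be recognised by three axioms (Thm.~\ref{thm:recognition}).
\end{itemize}
Informally, the situation is
\[
\Isometry\xrightarrow{\ \text{hiding}\ }\Mat\xrightarrow{\ \text{limits}\ }\Hyp\ \subsetneq\ \vN .
\]
Here $\Mat$, $\Hyp$ and $\vN$ consist of the channels between matrix algebras, hyperfinite algebras and all von Neumann algebras. We discuss limits (\S\ref{sec:i-limits}) and metrics (\S\ref{sec:i-metrics}) before stating the universal property (\S\ref{sec:i-completion}).

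\subsection{Infinite systems as unending circuits}\label{sec:i-limits}

Consider a circuit that appends a fresh qubit in a state $\sigma$ at every step. It is a sequence of channels
\[
\CC\to\MM_2\to\MM_4\to\MM_8\to\cdots,\qquad \rho\mapsto\rho\otimes\sigma .
\]
An operation on the `final' system should be a compatible family of operations on the stages. In other words, the final system should be the colimit.

By martingale convergence this colimit is the infinite tensor product of copies of $(\MM_2,\sigma)$. It is $\mathcal B(\ell^2)$ if $\sigma$ is pure, the hyperfinite $\mathrm{II}_1$ factor if $\sigma$ is maximally mixed, and a Powers factor of type III otherwise. Appending fair coins instead gives $L^\infty[0,1]$.

Arbitrary sequences of channels give exactly the hyperfinite algebras with separable predual. These include the local algebras of quantum field theories with the split property~\cite{BDF}.

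Adding colimits freely in the ordinary sense would not produce these systems. Every state of a freely added colimit comes from a finite stage, so density operators of infinite rank would be missing. To supply them we must complete the hom-sets, and for that we need a metric.

\subsection{Metrics on channels}\label{sec:i-metrics}

Call a pseudometric on channels \emph{compositional} if errors do not grow under composition or tensoring with a fixed channel. Two examples are the diamond distance $\dn{f-g}$ and the Bures distance $\beta(f,g)$. They bound all the reasonable ones.

\begin{theorem*}[\ref{thm:metrics}, paraphrased]
Let $d$ be a nonzero compositional pseudometric on finite-dimensional channels, for which the qubit channels form a separable space. There are $c>0$ and a function $\mu$, with $\mu(r)\to0$ as $r\to0$, such that in all dimensions
\[
c\,\dn{f-g}\le d(f,g)\le\mu(\beta(f,g)).
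\]
Moreover, $\beta$ is the greatest compositional pseudometric that is bounded on isometries by the operator norm distance.
\end{theorem*}

The reason for the upper bound is that any two channels can be obtained from a single circuit, by inserting or omitting two small rotations of one qubit.

\subsection{The completion}\label{sec:i-completion}

A \emph{complete theory} is a symmetric monoidal category with a terminal unit (hiding), a complete compositional metric, and directed colimits that respect the metric and the tensor product. The category $\Hyp$ is one. Write $\EE$ for the functor that regards an isometry as a channel.

\begin{theorem*}[\ref{thm:main}, paraphrased]
Let $\catD$ be a complete theory, and let $F$ be a monoidal functor that is continuous on the rotations of one qubit about one axis. Then there is an essentially unique monoidal functor $\hF$ that preserves directed colimits and completes the triangle
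\[
\xymatrix{
\Isometry\ar[r]^-{\EE}\ar[dr]_{\forall F}&\Hyp\ar@{.>}[d]^{\exists!\hF}\\
&\forall\catD}
\]
It is nonexpansive if $F$ is. If $F$ distinguishes $|0\rangle$ from $|1\rangle$, then $\hF$ is faithful and a uniform embedding of hom-sets.
\end{theorem*}

The hypotheses mention no infinite-dimensional Hilbert space, and they put no linear, convex or order structure on $\catD$. They do not mention direct sums either, so classical data is also an output of the construction.

\medskip
\paragraph*{Summary}
After fixing the framework in Section~\ref{sec:prelim}, we treat metrics in Section~\ref{sec:metrics}, colimits in Section~\ref{sec:colimits} and the completion in Section~\ref{sec:completion}. Section~\ref{sec:consequences} draws two consequences, and Section~\ref{sec:context} discusses earlier work.

\section{Complete theories as models of QT}\label{sec:prelim}

We define the kind of category that we need (\S\ref{sec:theories}), and then recall the operator-algebraic models (\S\ref{sec:models}) and their distances (\S\ref{sec:distances}).

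\subsection{Monoidal categories with metrics}\label{sec:theories}

Throughout, monoidal categories are symmetric, and monoidal functors are strong and symmetric. We suppress their coherence isomorphisms.

\begin{definition}
A \emph{compositional pseudometric} on a monoidal category is a pseudometric $d$ on each hom-set such that
\[
d(hfk,hgk)\le d(f,g),\qquad d(1\otimes f,1\otimes g)\le d(f,g)
\]
whenever these expressions make sense.
\end{definition}

By the triangle inequality, distances are subadditive under both composition and $\otimes$. Compositional pseudometrics pull back along monoidal functors.

\begin{definition}\label{def:theory}
A \emph{complete theory} is a monoidal category $\catD$ with a compositional metric such that:
\begin{enumerate}
\item the unit $I$ is terminal, with unique maps $!:X\to I$;
\item every hom-set is a complete metric space;
\item every diagram indexed by a nonempty directed set has a colimit $(\iota_i:X_i\to X)_i$, which is preserved by each functor $Y\otimes-$ and satisfies
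\[
d(f,g)=\sup\nolimits_i d(f\iota_i,g\iota_i)\qquad(f,g:X\to Z).
\]
\end{enumerate}
\end{definition}

The last equation says that the colimit is also a colimit in the metric-enriched sense~\cite{Kelly}.

\subsection{Models of quantum theory}\label{sec:models}

All Hilbert spaces and algebras in the categories below are nonzero. The monoidal category $\Isometry$ consists of the spaces $\CC^n$ and the isometries between them. We write $e_0,e_1:\CC\to\CC^2$ for the basis states of a qubit.

\begin{definition}
A \emph{channel} $f:M\to N$ between von Neumann algebras is a bounded linear map $M_*\to N_*$ whose adjoint $f^\dagger:N\to M$ is unital and completely positive (UCP). Channels form a monoidal category $\vN$ under the spatial tensor product. It has full subcategories
\[
\Mat\subseteq\CPTP\subseteq\Hyp
\]
of matrix algebras $\MM_n$, finite-dimensional algebras, and injective algebras. The monoidal functor $\EE:\Isometry\to\Mat$ sends $V$ to $\rho\mapsto V\rho V^*$.
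\end{definition}

Injectivity is equivalent to hyperfiniteness (\cite{Connes}, \cite[Ch.~XVI]{Takesaki}, and \cite{Elliott} in the nonseparable case), and we use the latter word. The letters $A,B$ always denote matrix algebras.

In $\vN$, the unit $\CC$ is terminal and $M\oplus N$ is a coproduct. Each algebra $\bigoplus_i\MM_{n_i}$ is a retract of $\MM_{\sum n_i}$. The section $\enc$ is the inclusion of block diagonal matrices, and the retraction $\meas$ keeps the diagonal blocks. Channels are contractions of preduals, and a pointwise norm limit of channels is a channel.

Besides the basic theory of completely positive maps~\cite{Paulsen}, we use three results on von Neumann algebras.

\begin{theorem}[{\cite[Thm.~3.1]{CE}, \cite{Sakai}}]\label{thm:CE}
Let $\Pi$ be a UCP idempotent on a von Neumann algebra $P$, with ultraweakly closed range $S$. With the product $\Pi(xy)$, the space $S$ is a von Neumann algebra. Its matrix orders, matrix norms and ultraweak topology are those inherited from $P$. It is injective if $P$ is.
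\end{theorem}

\begin{theorem}[{Semidiscreteness; \cite{Connes}, \cite[Chs.~2 and 9]{BO}}]\label{thm:semidiscrete}
If $M$ is injective, there is a net of channels $T_\alpha:M\to M$, each factoring through a matrix algebra, such that $T_\alpha\phi\to\phi$ weakly for every $\phi\in M_*$.
\end{theorem}

\begin{theorem}[{\cite[\S\S7.1, 7.2]{ER}}]\label{thm:ER}
For von Neumann algebras $Q$ and $M$, slice maps identify $Q\otimes M$ completely isometrically with the space $CB(Q_*,M)$ of completely bounded maps.
\end{theorem}

\subsection{The diamond and Bures distances}\label{sec:distances}

The \emph{diamond norm} is $\dn f=\norm{f^\dagger}_{cb}$. The hom-sets of $\vN$ are complete for it. For any linear map $a:(\MM_n)_*\to M_*$ we have
\begin{equation}\label{eq:units}
\dn a\le\sum\nolimits_{k,l}\norm{a(e_{kl})}\le n^2\dn a ,
\end{equation}
where $e_{kl}$ are the matrix units.

Represent $M$ on a Hilbert space and compress to finite-dimensional subspaces. This shows that the maps $a^\dagger$, for channels $a:A\to M$, jointly detect the positivity and the norm of matrices over $M$. Hence
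\begin{equation}\label{eq:test}
\dn{f-g}=\sup\nolimits_{a:A\to M}\dn{fa-ga},
\end{equation}
and a bounded linear map $f:M_*\to N_*$ is a channel as soon as every $fa$ is.

\begin{definition}
The \emph{Bures distance} between channels $a,b:\MM_n\to M$ is
\begin{equation}\label{eq:bures}
\beta(a,b)=\inf\{\norm{V-W} : a=h\circ\EE V,\ b=h\circ\EE W\}.
\end{equation}
The infimum is over all $k$, all isometries $V,W:\CC^n\to\CC^k$ and all channels $h:\MM_k\to M$. For arbitrary $f,g:M\to N$, put
\[
\beta(f,g)=\sup\nolimits_{a:A\to M}\beta(fa,ga).
\]
\end{definition}

\begin{lemma}\label{lem:bures}
The two definitions agree when both apply. The function $\beta$ is a metric bounded by $\sqrt2$, it does not increase under composition with a channel on either side, and
\begin{equation}\label{eq:KSW}
\tfrac12\dn{f-g}\le\beta(f,g)\le\dn{f-g}^{1/2}.
\end{equation}
For $a,b:A\to M$ we have $\beta(1_B\otimes a,1_B\otimes b)\le\beta(a,b)$.
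\end{lemma}

\begin{proof}
First let $a,b:\MM_n\to M$. Kretschmann, Schlingemann and Werner consider the infimum of $\norm{V-W}$ over all representations $\pi$ of $M$ and all isometries with $a^\dagger=V^*\pi(-)V$ and $b^\dagger=W^*\pi(-)W$. They prove that this is a metric satisfying \eqref{eq:KSW} \cite[Thm.~1, App.~A]{KSW}.

Their infimum equals \eqref{eq:bures}. A factorization as in \eqref{eq:bures} gives such dilations, by applying Stinespring's theorem to $h^\dagger$. Conversely, given $\pi,V,W$, let $h^\dagger$ be the compression of $\pi$ to the span of the ranges of $V$ and $W$. It is normal, because the vector functional of $V\xi+W\eta$ is dominated by the normal functional $2\langle\xi,a^\dagger(-)\xi\rangle+2\langle\eta,b^\dagger(-)\eta\rangle$.

Taking $V,W$ to be the two inclusions into $\CC^n\oplus\CC^n$, and $h=[a,b]\circ\meas$, gives the bound $\sqrt2$. Postcomposition only changes $h$. Tensoring replaces $V,W,h$ by $1\otimes V$, $1\otimes W$, $1\otimes h$.

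Any channel $u:\MM_m\to\MM_n$ has the form $(1\otimes{!})\circ\EE J$. Then $au=(h\otimes{!})\circ\EE((V\otimes1)J)$, and similarly for $bu$. Thus $\beta(au,bu)\le\beta(a,b)$, so the two definitions agree. The general statements follow by taking suprema and using \eqref{eq:test}.
\end{proof}

\section{Metrics on channels}\label{sec:metrics}

In this section $d$ is a compositional pseudometric on a full monoidal subcategory $\catC$ of $\vN$ that contains $\Mat$. We show that $d$ is controlled by a single gate. Put
\[
R_t=\begin{pmatrix}e^{it}&0\\0&e^{-it}\end{pmatrix},\qquad \omega(t)=d(\EE R_t,1).
\]
Then $d(\EE R_t,\EE R_{t'})=\omega(t-t')$. We call $d$ \emph{continuous} if $\omega(t)\to0$ as $t\to0$. In that case $\omega$ is continuous everywhere, and we put
\[
\mu(r)=2\,\omega(\arcsin(r/2))\qquad(0\le r<2).
\]

\subsection{The upper bound}

\begin{lemma}\label{lem:two}
Let $0\le s\le\pi/2$. If all eigenvalues of a unitary $U$ have the form $e^{i\lambda}$ with $|\lambda|\le2s$, then $d(\EE U,1)\le2\omega(s)$.
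\end{lemma}

\begin{proof}
As $Y$ ranges over the connected group $SU(2)$, the real number $\mathrm{Tr}(R_sYR_sY^*)$ takes the values $2\cos2s$ and $2$, and so every value between them. Elements of $SU(2)$ with equal traces are conjugate. Hence each $R_\lambda$ with $|\lambda|\le2s$ is a product of two conjugates of $R_s$.

Write $U=\sum_je^{i\lambda_j}P_j$ with spectral projections $P_j$, and write $R_{\lambda_j}=X_jR_sX_j^*\,Y_jR_sY_j^*$. Put $X=\sum_jX_j\otimes P_j$ and $Y=\sum_jY_j\otimes P_j$. Then
\[
\widetilde U:=\sum\nolimits_jR_{\lambda_j}\otimes P_j=X(R_s\otimes1)X^*\,Y(R_s\otimes1)Y^*,
\]
so $d(\EE\widetilde U,1)\le2\omega(s)$. Now prepare the extra qubit in state $e_0$ and hide it at the end. This turns $\EE\widetilde U$ into $\EE U$, and the identity into the identity.
\end{proof}

\begin{corollary}\label{cor:automatic}
Either $d$ is continuous, or $\inf_{0<s\le\pi/2}\omega(s)>0$. If $\catC(\MM_2,\MM_2)$ is separable for $d$, then $d$ is continuous.
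\end{corollary}

\begin{proof}
By Lemma~\ref{lem:two}, $\omega(t)\le2\omega(s)$ whenever $|t|\le2s\le\pi$. So $d$ is continuous if the infimum is zero. If it is positive, the channels $\EE R_t$ with $0\le t\le\pi/2$ form an uncountable uniformly separated set.
\end{proof}

The next lemma is a form of constrained unitary dilation~\cite{CL}. We include a short proof.

\begin{lemma}\label{lem:krein}
Let $V,W:\CC^n\to\CC^k$ be isometries with $\norm{V-W}\le2\sin s$, where $0\le s<\pi/2$. Then $W=UV$ for a unitary $U$ as in Lemma~\ref{lem:two}.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ we have
\[
\norm{(V+W)\xi}^2=4-\norm{(V-W)\xi}^2\ge4\cos^2s .
\]
So $(V+W)\xi\mapsto i(V-W)\xi$ defines an operator of norm at most $\tan s$ on the range of $V+W$. It is symmetric, because $i(V+W)^*(V-W)=i(W^*V-V^*W)$ is self-adjoint.

By Krein's theorem, a bounded symmetric operator on a subspace has a self-adjoint extension of the same norm. (Apply Parrott's completion theorem~\cite{Parrott} and take the real part.) Let $H$ be such an extension to $\CC^k$. The equation $H(V+W)=i(V-W)$ says that $W=UV$ for $U=(1-iH)^{-1}(1+iH)$. The eigenvalues of $U$ are $e^{2i\arctan x}$ with $|x|\le\tan s$.
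\end{proof}

\begin{proposition}\label{prop:upper}
Let $d$ be continuous, and let $a,b:A\to M$ be in $\catC$. If $\beta(a,b)\le r<2$ then $d(a,b)\le\mu(r)$.
\end{proposition}

\begin{proof}
Let $r<2\sin s$ with $0<s<\pi/2$. Write $a=h\circ\EE V$ and $b=h\circ\EE W$ with $\norm{V-W}\le2\sin s$. With $U$ from Lemma~\ref{lem:krein},
\[
d(a,b)\le d(\EE V,\EE(UV))\le d(1,\EE U)\le2\omega(s).
\]
Let $s$ decrease to $\arcsin(r/2)$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Suppose that $\catC$ contains $\CPTP$ and that $d$ is continuous. Put $\kappa=d(\EE e_0,\EE e_1)$. If $\kappa=0$ then $d=0$. Otherwise there is $c>0$ such that $d(f,g)\ge c\,\dn{f-g}$ for all parallel $f,g$ in $\catC$.
\end{proposition}

\begin{proof}
Let $[p]:\CC\to\CC\oplus\CC$ be the coin with distribution $(1-p,p)$. Composing with $\enc$ and $\meas$ shows that $\kappa=d([0],[1])$. Any $f,g:M\to N$ are obtained by composing the copairing $[f,g]:(\CC\oplus\CC)\otimes M\to N$ with $[0]\otimes1$ and $[1]\otimes1$. Hence $d(f,g)\le\kappa$, which proves the first claim.

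Let $\kappa>0$. By Proposition~\ref{prop:upper} and \eqref{eq:KSW}, we can fix an integer $m\ge4$ such that
\[
d([0],[\varepsilon])\le\kappa/4,\qquad d([1-\varepsilon],[1])\le\kappa/4
\]
whenever $0\le\varepsilon\le4/m$.

Take $p<q$, and put $\delta=q-p$ and $\eta=d([p],[q])$. For each integer $0\le k\le1/\delta$, some stochastic matrix sends every $[x]$ to $[(x+k\delta)/2]$. It sends the pair $[p],[q]$ to the pair $[x_k],[x_{k+1}]$, where $x_k=(p+k\delta)/2$. So for $K=\lfloor1/\delta\rfloor+1\le2/\delta$ we obtain
\[
d([x_0],[x_K])\le2\eta/\delta,\qquad x_K-x_0>1/2 .
\]
Toss each of these two coins $m$ times, and test whether the average exceeds $(x_0+x_K)/2$. By Chebyshev's inequality, the resulting coins are $[\varepsilon_0]$ and $[1-\varepsilon_1]$ with $\varepsilon_0,\varepsilon_1\le4/m$. Their distance is at most $2m\eta/\delta$. Therefore $\kappa\le\kappa/2+2m\eta/\delta$, that is,
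\[
d([p],[q])\ge\kappa|p-q|/(4m).
\]

Finally, take $f,g:M\to N$. A normal state of $\MM_n\otimes M$ and a two-outcome measurement on $\MM_n\otimes N$ turn $1\otimes f$ and $1\otimes g$ into coins $[p]$ and $[q]$, with $d([p],[q])\le d(f,g)$. The supremum of $|p-q|$ over all these experiments is $\frac12\dn{f-g}$, since the completely bounded norm of $f^\dagger-g^\dagger$ can be computed on self-adjoint matrices. So $c=\kappa/(8m)$ works.
\end{proof}

\begin{theorem}\label{thm:metrics}
Every compositional pseudometric $d$ on $\CPTP$ satisfies exactly one of the following:
\begin{enumerate}
\item $d=0$;
\item the rotations $\EE R_t$, $0\le t\le\pi/2$, are uniformly separated;
\item $d$ is continuous, and there is $c>0$ such that for all parallel $f,g$,
\[
c\,\dn{f-g}\le d(f,g)\le\mu(\beta(f,g)).
\]
\end{enumerate}
If $d(\EE V,\EE W)\le\norm{V-W}$ for all parallel isometries, then $d\le\beta$.
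\end{theorem}

\begin{proof}
The cases are clearly exclusive. A finite-dimensional algebra is a retract of a matrix algebra, so $d(f,g)=d(f\circ\meas,g\circ\meas)$, and likewise for $\beta$. The trichotomy now follows from Corollary~\ref{cor:automatic} and Propositions~\ref{prop:upper} and~\ref{prop:lower}. The last claim follows from \eqref{eq:bures}.
\end{proof}

The diamond and Bures distances are themselves compositional (for $\beta$, see Prop.~\ref{prop:hyp}). So the diamond distance is, up to a constant, the least nonzero continuous compositional pseudometric. The Bures distance is the greatest one for which $\EE$ is nonexpansive. The discrete metric is an example of the second case.

\section{Directed colimits of channels}\label{sec:colimits}

We now identify the algebras that can be reached from matrix algebras. The connecting maps will be arbitrary channels, so they need not respect multiplication in any way.

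\subsection{Construction of colimits}

Fix a directed diagram $(\iota_{ij}:M_i\to M_j)_{i\le j}$ in $\vN$.

\begin{proposition}\label{prop:colimit}
The diagram has a colimit $(\iota_i:M_i\to M)_i$. As an operator system, $M$ is
\[
S=\Big\{x\in\prod\nolimits_iM_i:\ \iota_{ij}^\dagger(x_j)=x_i\text{ for }i\le j\Big\},
\]
where the product consists of bounded families. The colimit is hyperfinite if every $M_i$ is, and it is preserved by every functor $Q\otimes-$.
\end{proposition}

\begin{proof}
The space $S$ is ultraweakly closed. Choose an ultrafilter $\mathcal U$ on the index set that contains all tails, and define
\[
\Pi(x)_i=\lim\nolimits_{j\to\mathcal U}\iota_{ij}^\dagger(x_j)
\]
in the ultraweak topology. The map $\Pi$ is UCP and fixes $S$. Its range lies in $S$ because the maps $\iota_{ij}^\dagger$ are normal. By Theorem~\ref{thm:CE}, $S$ is a von Neumann algebra $M$. It is injective if the $M_i$ are, since products of injective algebras are injective.

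The coordinate projections define channels $\iota_i$. A compatible family $f_i:M_i\to N$ factors uniquely through them, by $f^\dagger(y)=(f_i^\dagger y)_i$.

By Theorem~\ref{thm:ER}, the comparison map from $Q\otimes M$ to the space of bounded compatible families in $\prod_iQ\otimes M_i$ is identified with the canonical map from $CB(Q_*,S)$ to the space of bounded compatible families in $\prod_iCB(Q_*,M_i)$. This is a surjective complete isometry. The comparison map is also unital, so it is a complete order isomorphism, and hence an isomorphism of von Neumann algebras.
\end{proof}

The next lemma says that matrix algebras are finitely presentable up to arbitrarily small errors.

\begin{lemma}\label{lem:compact}
For the colimit above:
\begin{enumerate}
\item $\norm{\iota_i\phi}=\lim_j\norm{\iota_{ij}\phi}$ for every $\phi\in(M_i)_*$;
\item every channel $a:\MM_n\to M$ is a diamond norm limit of channels $\iota_ib$, with $b:\MM_n\to M_i$.
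\end{enumerate}
In particular, $\bigcup_i\iota_i((M_i)_*)$ is dense in $M_*$.
\end{lemma}

\begin{proof}
(1) The numbers $\norm{\iota_{ij}\phi}$ decrease with $j$ and are at least $\norm{\iota_i\phi}$. For $j\ge i$, choose $x_j$ in the unit ball of $M_j$ with $(\iota_{ij}\phi)(x_j)=\norm{\iota_{ij}\phi}$. Put $x_j=0$ for other $j$. Then $\norm{\Pi(x)}\le1$ and $(\iota_i\phi)(\Pi(x))=\lim_j\norm{\iota_{ij}\phi}$.

(2) Let $\Gamma$ be the set of functionals on $\MM_n\otimes M$ that come from positive normal functionals on some $\MM_n\otimes M_i$. It is a convex cone, by directedness. A self-adjoint element on which all of $\Gamma$ is nonnegative has positive coordinates, so it is positive. By the Hahn--Banach theorem, $\Gamma$ is norm dense in the positive normal functionals.

Normal completely positive maps $T:M\to\MM_n$ correspond to positive normal functionals on $\MM_n\otimes M$, through $[x_{kl}]\mapsto\sum_{k,l}T(x_{kl})_{kl}$ \cite[Ch.~6]{Paulsen}. So, using \eqref{eq:units}, we find normal completely positive maps $T:M_i\to\MM_n$ with $T\iota_i^\dagger$ arbitrarily close to $a^\dagger$ in completely bounded norm. Then $t=T(1)$ is close to $1$, and we take $b^\dagger=t^{-1/2}T(-)t^{-1/2}$.

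The last claim is the case $n=1$, since states span $M_*$.
\end{proof}

\subsection{Presentation of hyperfinite algebras}

Semidiscreteness provides approximate factorizations. We turn them into a commuting diagram by an intertwining argument, in the manner of \cite{BK,DP,CGLS}.

\begin{lemma}\label{lem:piece}
Let $M$ be hyperfinite and let $\Omega\subseteq M_*$ be countable. There are a colimit $L$ of a sequence of matrix algebras and a channel $\theta:L\to M$ such that:
\begin{enumerate}
\item $\theta:L_*\to M_*$ is isometric and its range contains $\Omega$;
\item every channel into $M$ with range in $\theta(L_*)$ is $\theta h$ for a unique channel $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The channels $M\to M$ that factor through a matrix algebra form a convex set, because $A\oplus B$ is a retract of a matrix algebra. By Theorem~\ref{thm:semidiscrete} and Mazur's theorem, they approximate the identity in norm on every finite subset of $M_*$.

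Enumerate $\Omega$ as $\phi_1,\phi_2,\dots$. Using \eqref{eq:units}, choose inductively channels $r_k:M\to A_k$ and $s_k:A_k\to M$ such that $T_k=s_kr_k$ satisfies
\begin{align*}
\norm{T_k\phi_l-\phi_l}&\le2^{-k}\quad(l\le k),\\
\dn{T_{k+1}s_k-s_k}&\le2^{-k}.
\end{align*}
Consider the sequence with connecting maps $r_{k+1}s_k:A_k\to A_{k+1}$. Write $u_{kj}:A_k\to A_j$ for their composites and $(\lambda_k:A_k\to L)_k$ for the colimit. For $j\ge k$,
\[
s_{j+1}u_{k,j+1}-s_ju_{kj}=(T_{j+1}s_j-s_j)u_{kj}
\]
has diamond norm at most $2^{-j}$. So the channels $\sigma_k=\lim_js_ju_{kj}$ exist, and $\dn{\sigma_k-s_k}\le2^{1-k}$. They are compatible, and so they induce $\theta:L\to M$ with $\theta\lambda_k=\sigma_k$.

Put $\rho_j=\lambda_jr_j:M\to L$. For $j>k$ we have $\lambda_k=\rho_js_{j-1}u_{k,j-1}$, and hence
\[
\rho_j\theta\lambda_k-\lambda_k=\rho_j(\sigma_k-s_{j-1}u_{k,j-1})\longrightarrow0
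\]
as $j\to\infty$. By Lemma~\ref{lem:compact}, $\rho_j\theta$ converges to the identity pointwise on $L_*$. Therefore $\theta$ is isometric. If a channel $g$ has range in $\theta(L_*)$, then $\theta^{-1}g$ is the pointwise limit of the channels $\rho_jg$, so it is a channel.

Finally, $\theta\rho_k\phi_l=\sigma_kr_k\phi_l$ lies within $2^{1-k}\norm{\phi_l}$ of $T_k\phi_l$, so it tends to $\phi_l$. The range of $\theta$ is closed, and hence it contains $\phi_l$.
\end{proof}

\begin{theorem}\label{thm:presentation}
A von Neumann algebra is a colimit of a sequence of matrix algebras if and only if it is hyperfinite with separable predual. Every hyperfinite algebra is a directed colimit of such algebras. Hence $\Hyp$ is the closure of $\Mat$ under directed colimits in $\vN$.
\end{theorem}

\begin{proof}
A colimit of a sequence of matrix algebras is hyperfinite by Proposition~\ref{prop:colimit}, and has separable predual by Lemma~\ref{lem:compact}. Conversely, if $M$ is hyperfinite and $M_*$ is separable, apply Lemma~\ref{lem:piece} to a dense set $\Omega$. Then $\theta$ is onto, and its inverse is a channel by part (2).

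For general hyperfinite $M$, consider all the subspaces $\theta(L_*)\subseteq M_*$ given by Lemma~\ref{lem:piece}, choosing one pair $(L,\theta)$ for each. They are closed and separable. By part (1), they are directed under inclusion and their union is $M_*$. By part (2), the inclusions define a diagram of channels.

A compatible family $g_L:L\to N$ glues to a unique linear contraction $g:M_*\to N_*$. Any channel $a:A\to M$ has finite-dimensional range, so it is $\theta h$ for one of the pairs $(L,\theta)$ and some channel $h$. Thus $ga=g_Lh$ is a channel. It follows that $g$ is a channel (\S\ref{sec:distances}), so $M$ is the colimit.
\end{proof}

The theorem gives a principle of \emph{induction}. A property holds for all hyperfinite algebras if it holds for matrix algebras and passes to directed colimits.

\begin{proposition}\label{prop:hyp}
With the Bures distance, $\Hyp$ is a complete theory, and $\EE$ is nonexpansive.
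\end{proposition}

\begin{proof}
By Proposition~\ref{prop:colimit}, $\Hyp$ has directed colimits and $\otimes$ preserves them. By induction in each variable, $\Hyp$ is closed under $\otimes$. The hom-sets are complete by \eqref{eq:KSW}. Lemma~\ref{lem:compact}(2) and \eqref{eq:KSW} give
\[
\beta(f,g)=\sup\nolimits_i\beta(f\iota_i,g\iota_i)
\]
for maps out of a directed colimit.

It remains to prove that $\beta(1_Q\otimes f,1_Q\otimes g)\le\beta(f,g)$ for $f,g:M\to N$. Lemma~\ref{lem:bures} gives this when $Q$ and $M$ are matrix algebras. By the displayed equation and preservation of colimits, the inequality passes to directed colimits, first in $M$ and then in $Q$. Nonexpansiveness of $\EE$ is immediate from \eqref{eq:bures}.
\end{proof}

\section{Hyperfinite channels as a completion}\label{sec:completion}

Fix a complete theory $\catD$. We extend a functor on isometries in two steps, first by hiding and then by colimits.

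\subsection{Hiding}

The first step is due to Huot and Staton~\cite{HS18}. We recall the argument in the non-strict form that we need.

\begin{lemma}\label{lem:hiding}
Every monoidal functor $F:\Isometry\to\catD$ extends uniquely along $\EE$ to a monoidal functor $G:\Mat\to\catD$. Monoidal natural transformations extend uniquely too.
\end{lemma}

\begin{proof}
Every channel in $\Mat$ has a Stinespring form $f=(1\otimes{!})\circ\EE V$, so we must put $Gf=(1\otimes{!})\circ FV$. Two dilations of $f$ satisfy $(1\otimes J)V=(1\otimes J')V'$ for some isometries $J,J'$ of their environments into a common space. Since ${!}\circ FJ={!}$ and ${!}\circ FJ'={!}$, the two definitions of $Gf$ agree.

Composites and tensor products of dilations are dilations of the composites and tensor products, so $G$ is a monoidal functor. A monoidal natural transformation commutes with each $FV$ and, by terminality, with each $1\otimes{!}$. It therefore commutes with each $Gf$.
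\end{proof}

\subsection{Extension along colimits}

\begin{definition}
A functor $G:\Mat\to\catD$, not necessarily monoidal, is \emph{uniform} if for every $\varepsilon>0$ there is $\delta>0$ such that, in all dimensions,
\begin{equation}\label{eq:uniform}
\beta(a,b)<\delta\quad\Longrightarrow\quad d(Ga,Gb)\le\varepsilon .
\end{equation}
A \emph{cocone} $\tau$ from $M\in\Hyp$ to $X\in\catD$ assigns a morphism $\tau(a):GA\to X$ to each channel $a:A\to M$, in such a way that $\tau(ab)=\tau(a)\circ Gb$. We write $\Coc(M,X)$ for the set of cocones, with the possibly infinite distance $\sup_ad(\tau(a),\tau'(a))$.
\end{definition}

The set $\Coc(M,X)$ is covariant in $X$ and contravariant in $M$, by composition. No continuity is required of cocones, because it is automatic.

\begin{lemma}\label{lem:equicontinuous}
If $\varepsilon,\delta$ satisfy \eqref{eq:uniform}, then for every $M$, every cocone $\tau$ from $M$, and all $a,b:A\to M$ with $\beta(a,b)<\delta$, we have $d(\tau(a),\tau(b))\le\varepsilon$.
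\end{lemma}

\begin{proof}
Write $a=h\circ\EE V$ and $b=h\circ\EE W$ with $\norm{V-W}<\delta$. Then $\tau(a)=\tau(h)\circ G\EE V$ and $\tau(b)=\tau(h)\circ G\EE W$, and $\beta(\EE V,\EE W)<\delta$.
\end{proof}

\begin{lemma}\label{lem:cocones}
Let $G$ be uniform, and let $(\iota_i:M_i\to M)_i$ be a directed colimit in $\Hyp$. Restriction is a bijection
\[
\Coc(M,X)\ \cong\ \varprojlim\nolimits_i\Coc(M_i,X),
\]
which is isometric for the supremum distance on the right.
\end{lemma}

\begin{proof}
Cocones are continuous by Lemma~\ref{lem:equicontinuous}, and the channels $\iota_ia$ are dense by Lemma~\ref{lem:compact}(2). So restriction is isometric and injective.

Let $(\tau_i)_i$ be a compatible family. Fix $A=\MM_n$, and let $\varepsilon,\delta$ satisfy \eqref{eq:uniform}. We claim that for $a:A\to M_i$ and $b:A\to M_{i'}$,
\[
\dn{\iota_ia-\iota_{i'}b}<\delta^2/n^2\quad\Longrightarrow\quad d(\tau_i(a),\tau_{i'}(b))\le\varepsilon .
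\]
By directedness and compatibility we may assume $i=i'$. By \eqref{eq:units} and Lemma~\ref{lem:compact}(1), $\dn{\iota_{ij}a-\iota_{ij}b}<\delta^2$ for some $j\ge i$. Hence $\beta(\iota_{ij}a,\iota_{ij}b)<\delta$, and Lemma~\ref{lem:equicontinuous} gives
\[
d(\tau_i(a),\tau_i(b))=d(\tau_j(\iota_{ij}a),\tau_j(\iota_{ij}b))\le\varepsilon .
\]
This proves the claim.

So the formula $\tau(\iota_ia)=\tau_i(a)$ gives a well-defined, uniformly continuous function on a dense subset of $\Hyp(A,M)$. It extends to all of $\Hyp(A,M)$ because $\catD(GA,X)$ is complete. The cocone equation holds on the dense subsets, and so everywhere by continuity.
\end{proof}

\begin{proposition}\label{prop:extension}
Every uniform $G:\Mat\to\catD$ extends to a functor $\hG:\Hyp\to\catD$ that preserves directed colimits and has the following properties.
\begin{enumerate}
\item For $f,g:M\to N$,
\[
d(\hG f,\hG g)=\sup\nolimits_{a:A\to M}d(\hG(fa),\hG(ga)).
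\]
\item For every functor $K:\Hyp\to\catD$, each natural transformation $\alpha:G\to K|_{\Mat}$ extends uniquely to $\widehat\alpha:\hG\to K$. If $\alpha$ is invertible and $K$ preserves directed colimits, then $\widehat\alpha$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
We show by induction that for each $M$ there is an object $\hG M$ with isometric bijections
\begin{equation}\label{eq:represent}
\catD(\hG M,X)\cong\Coc(M,X),
\end{equation}
natural in $X$. For $M=A$, take $GA$ and use the Yoneda lemma.

Suppose that $M$ is a directed colimit of algebras $M_i$ for which the claim holds. By the Yoneda lemma, the objects $\hG M_i$ form a diagram in $\catD$. Let $Y$ be its colimit. Definition~\ref{def:theory} and Lemma~\ref{lem:cocones} give isometric bijections
\begin{align*}
\catD(Y,X)&\cong\varprojlim\nolimits_i\catD(\hG M_i,X)\\
&\cong\varprojlim\nolimits_i\Coc(M_i,X)\cong\Coc(M,X).
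\end{align*}
So we may take $\hG M=Y$.

There is now a unique way to make $\hG$ a functor so that \eqref{eq:represent} is natural in $M$. It extends $G$, and the calculation above shows that it preserves directed colimits. The bijection \eqref{eq:represent} sends $h$ to the cocone $a\mapsto h\circ\hG a$, which gives (1).

For (2), naturality forces $\widehat\alpha_M$ to correspond to the cocone $a\mapsto Ka\circ\alpha_A$. This choice is natural in $M$, since maps out of $\hG M$ are determined by their composites with the maps $\hG a$. If both functors preserve directed colimits, invertibility of $\widehat\alpha_M$ follows by induction.
\end{proof}

Call a functor $H:\Hyp\to\catD$ \emph{regular} if it preserves directed colimits and is uniform on $\Mat$. By (2), such an $H$ is isomorphic to the extension of its own restriction. So (2) holds with any regular $H$ in place of $\hG$.

\subsection{Completion of $\Isometry$}

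For a monoidal functor $F:\Isometry\to\catD$, put $\omega(t)=d(FR_t,1)$. As in Section~\ref{sec:metrics}, call $F$ \emph{continuous} if $\omega(t)\to0$ as $t\to0$, and put $\mu(r)=2\omega(\arcsin(r/2))$.

\begin{theorem}\label{thm:main}
The functor $\EE:\Isometry\to\Hyp$ is a completion with respect to complete theories. That is, let $\catD$ be a complete theory and $F:\Isometry\to\catD$ a continuous monoidal functor. Then there is a monoidal functor $\hF:\Hyp\to\catD$ that preserves directed colimits and satisfies $\hF\EE=F$. If $H$ is any monoidal functor preserving directed colimits, each monoidal isomorphism $F\cong H\EE$ extends uniquely to a monoidal isomorphism $\hF\cong H$. Moreover:
\begin{enumerate}
\item If $Fe_0=Fe_1$, then $\hF$ identifies all parallel channels. Otherwise there is $c>0$ such that, for all parallel channels $f,g$ in $\Hyp$,
\[
c\,\dn{f-g}\le d(\hF f,\hF g)\le\mu(\beta(f,g)).
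\]
\item $\hF$ is nonexpansive for the Bures distance if and only if $F$ is nonexpansive for the operator norm.
\item The hypothesis of continuity holds automatically if $\catD(F\CC^2,F\CC^2)$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G:\Mat\to\catD$ be given by Lemma~\ref{lem:hiding}. Pulling back the metric of $\catD$ along $G$ gives a compositional pseudometric on $\Mat$, with the same function $\omega$. Corollary~\ref{cor:automatic} proves (3).

\underline{Existence}: by Proposition~\ref{prop:upper}, $G$ is uniform. Let $\hF=\hG$ be its extension from Proposition~\ref{prop:extension}. For each object $Y$, the functors $\hF(-)\otimes Y$ and $Y\otimes\hF(-)$ are regular.

Fix $B$. The isomorphisms $GA\otimes GB\to G(A\otimes B)$ are natural in $A$, and $\hF(-\otimes B)$ preserves directed colimits. So they extend uniquely to isomorphisms
\[
\hF M\otimes GB\to\hF(M\otimes B)
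\]
natural in $M$. By uniqueness, these are natural in $B$ too. Now fix $M$ and extend in the second variable. This gives isomorphisms
\[
\hF M\otimes\hF N\to\hF(M\otimes N),
\]
which are natural in both variables for the same reason. The unit isomorphism is that of $G$.

Each axiom of a symmetric monoidal functor equates two natural transformations whose source is regular in each variable. It holds on matrix algebras, and so it holds everywhere, by applying uniqueness one variable at a time.

\underline{Uniqueness}: a monoidal isomorphism $F\cong H\EE$ extends uniquely to $G\cong H|_{\Mat}$ by Lemma~\ref{lem:hiding}. This extends uniquely to an isomorphism $\hF\cong H$ by Proposition~\ref{prop:extension}(2). The extension is monoidal by the argument just used for the axioms.

\underline{Metric bounds}: since $\hF$ is monoidal, $d(\hF f,\hF g)$ is a continuous compositional pseudometric on $\Hyp$. Proposition~\ref{prop:lower} gives the dichotomy and the lower bound in (1). For every $a:A\to M$ we have $\beta(fa,ga)\le\beta(f,g)$, so Proposition~\ref{prop:upper} gives
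\[
d(\hF(fa),\hF(ga))\le\mu(\beta(f,g)).
\]
The upper bound follows by Proposition~\ref{prop:extension}(1).

If $F$ is nonexpansive, then \eqref{eq:bures} gives $d(\hF(fa),\hF(ga))\le\beta(fa,ga)$, and we take the supremum again. The converse holds because $\EE$ is nonexpansive. This proves (2).
\end{proof}

The theorem determines $\Hyp$ up to isometric monoidal equivalence. In particular, it singles out the spatial tensor product, normality of channels, and the Bures distance.

\begin{remark}
Suppose that Definition~\ref{def:theory} is weakened to ask only for colimits of sequences. Then the completion is the full subcategory of hyperfinite algebras with separable predual. This subcategory is closed under $\otimes$ and under colimits of sequences, and the first statement of Theorem~\ref{thm:presentation} provides its induction principle. The rest of the proof is unchanged.
\end{remark}

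\section{Classical data and recognition}\label{sec:consequences}

In this section $F:\Isometry\to\catD$ is a continuous monoidal functor to a complete theory. We abbreviate $F\CC^n$ to $Fn$.

\subsection{Direct sums and measurement}

In~\cite{HS19}, classical data enters through a colax structure on $F$ for the direct sum. We show that this structure is unique when it exists, and that it governs direct sums of all hyperfinite algebras. Suppose that $\catD$ has binary coproducts $+$, over which $\otimes$ distributes.

\begin{definition}
A \emph{measurement} for $F$ is a natural family $\psi_{m,n}:F(m\oplus n)\to Fm+Fn$ such that:
\begin{enumerate}
\item $\psi\circ F(\inl)=\inl$ and $\psi\circ F(\inr)=\inr$, where on the left we use the inclusions of Hilbert spaces;
\item $\psi_{n,n}=\psi_{1,1}\otimes1_{Fn}$, under the identification $n\oplus n=2\otimes n$ and distributivity in $\catD$.
\end{enumerate}
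\end{definition}

The colax functors of~\cite{HS19} satisfy both conditions. The first follows from naturality and their unit law, and the second is an instance of their distributivity law.

\begin{theorem}\label{thm:classical}
The functor $F$ has a measurement if and only if the comparison maps
\[
\chi:\hF M+\hF N\to\hF(M\oplus N)
\]
are all invertible. In that case its only measurement is $\psi=\chi^{-1}\circ\hF(\meas)$.
\end{theorem}

\begin{proof}
The channels $\meas$ form a measurement for $\EE$. If $\chi$ is invertible, transporting them gives one for $F$.

Conversely, let $\psi$ be a measurement. Put $k=m+n$ and $j=[F\inl,F\inr]:Fm+Fn\to Fk$. By (1), $\psi j=1$. Write $\nabla$ for codiagonals. Terminality gives $\nabla\psi_{1,1}={!}$, so (2) gives $\nabla\psi_{k,k}={!}\otimes1$.

The isometry $V=\inl\oplus\inr:m\oplus n\to k\oplus k$ is a dilation of the channel $\enc\circ\meas$. By naturality of $\psi$,
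\begin{align*}
\hF(\enc\circ\meas)&=({!}\otimes1)\circ FV=\nabla\circ\psi_{k,k}\circ FV\\
&=\nabla\circ(F\inl+F\inr)\circ\psi_{m,n}=j\psi .
\end{align*}
So $(j,\psi)$ and $(\hF\enc,\hF\meas)$ split the same idempotent. It follows that $\chi=\hF(\meas)\circ j$ is invertible for $M=\MM_m$ and $N=\MM_n$, and that $\chi\psi=\hF(\meas)$.

The source and target of $\chi$ preserve directed colimits in each variable, because connected colimits commute with taking the coproduct with a fixed object. Induction in each variable finishes the proof.
\end{proof}

\subsection{Axioms for hyperfinite quantum theory}

Rigidity leads to a characterization of $\Hyp$ in which neither faithfulness nor tomography has to be assumed.

\begin{theorem}\label{thm:recognition}
Suppose that $Fe_0\ne Fe_1$. Then $\hF:\Hyp\to\catD$ is an equivalence if and only if the following hold.
\begin{enumerate}
\item \emph{Purification}: every morphism $Fm\to Fn$ is a limit of morphisms of the form $(1\otimes{!})\circ FV$.
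\item \emph{Finiteness}: every morphism from $Fn$ into a directed colimit is a limit of morphisms that factor through its stages.
\item \emph{Generation}: $\catD$ is the closure of the objects $Fn$ under directed colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions hold in $\Hyp$, by Stinespring's theorem, Lemma~\ref{lem:compact} and Theorem~\ref{thm:presentation}. They transfer along $\hF$ if it is an equivalence, since $\hF$ is continuous on hom-sets.

Conversely, assume the three conditions. By Theorem~\ref{thm:main}(1) and completeness, each map
\[
\Hyp(M,N)\to\catD(\hF M,\hF N)
\]
is injective with closed image. Let $M$ be a matrix algebra. The image is dense by (1) if $N$ is a matrix algebra, and then for all $N$ by (2) and induction. So the map is bijective for such $M$.

Bijectivity passes to directed colimits in $M$, since $\hF$ preserves them. Hence $\hF$ is full and faithful. Its essential image is therefore closed under directed colimits, and is all of $\catD$ by (3).
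\end{proof}

\section{Context}\label{sec:context}

We close by placing the results among their nearest predecessors.

\subsection*{Completions of pure quantum theory}

The programme followed here is that of Huot and Staton~\cite{HS18,HS19}. Lemma~\ref{lem:hiding} is theirs, as is the description of measurement by a colax structure. Their finite-dimensional theorem allows targets without colimits or metrics, so it is not formally a special case of ours. Heunen and Kaarsgaard~\cite{HK} and Carette et al.~\cite{Free} develop related free constructions for programming languages. These constructions add preparation, hiding and classical control to given pure systems. In Theorem~\ref{thm:main}, the infinite systems themselves are generated.

\subsection*{Approximation by matrix algebras}

Rennela, Staton and Furber~\cite{RSF} prove that matrix algebras are dense among von Neumann algebras, for completely positive maps. They ask whether there is a description by filtered colimits, and they suggest extending the tensor product by colimits. For channels, Theorem~\ref{thm:presentation} answers the first question: filtered colimits, which can always be replaced by directed ones, generate exactly the hyperfinite algebras. Proposition~\ref{prop:colimit} identifies the tensor product on these as the spatial one.

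The analytic input to Theorem~\ref{thm:presentation} is semidiscreteness, and the methods are familiar to operator algebraists. Our colimits are formed like noncommutative Poisson boundaries~\cite{Izumi}. The local structure of injective preduals was studied by Effros and Ruan~\cite{OLp}. Lemma~\ref{lem:piece} is a predual counterpart of the presentation of separable nuclear operator systems as inductive limits of matrix algebras, due to Ding and Peterson~\cite{DP} and Courtney et al.~\cite{CGLS}, following Blackadar and Kirchberg~\cite{BK}. Those results describe individual objects. Our contribution is the universal property of the whole monoidal category, together with its rigidity.

Our theorem concerns normal states and hyperfinite algebras only. By Proposition~\ref{prop:colimit}, algebras such as the free group factors are beyond the reach of any directed colimit of finite systems.

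\subsection*{Enriched colimits}

Section~\ref{sec:completion} follows the usual pattern for free cocompletions and their monoidal structures~\cite{Kelly,IK}. Approximate finite presentability in metric-enriched categories is studied in~\cite{AR}, and Van Belle~\cite{VB} treats classical martingales by metric enrichment. Our functor $F$ need not be enriched, that is, nonexpansive. Proposition~\ref{prop:upper} and Lemma~\ref{lem:equicontinuous} supply the uniformity that enrichment would otherwise provide.

\subsection*{Metrics}

We rely on the continuity theorem of Kretschmann, Schlingemann and Werner~\cite{KSW}, which Huot and Staton already suggested as relevant to a metric completion. Given that theorem, maximality of the Bures distance is a short step. The trichotomy of Theorem~\ref{thm:metrics}, which covers every compositional pseudometric, is new to our knowledge.

Yuan and Fung~\cite{YF} express the Bures angle of channels through unitary extensions, in the spirit of Lemma~\ref{lem:krein}. Houghton-Larsen~\cite{HL} studies metrics on general theories of channels. Corollary~\ref{cor:automatic} is an instance of the automatic continuity argument by bounded normal generation, for which see Dowerk and Thom~\cite{DT}. In Lemma~\ref{lem:two}, an ancilla allows one qubit rotation to do this work in all dimensions at once.

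\subsection*{Overall summary}

Section~\ref{sec:metrics} showed that one gate controls every compositional metric on finite-dimensional channels. Section~\ref{sec:colimits} identified the hyperfinite algebras as the closure of the matrix algebras under directed colimits. Section~\ref{sec:completion} combined these facts into a universal property for hyperfinite quantum theory, starting from finite-dimensional isometries alone. Section~\ref{sec:consequences} recovered classical control from this property and characterized the theory by axioms.

\end{document}
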